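\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bma}{{\bm a}}
\newcommand{\bmb}{{\bm b}}
\newcommand{\bmc}{{\bm c}}
\newcommand{\one}{{\bm 1}}
\newcommand{\up}{\underline{p}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
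\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pd}{\partial}
\newcommand{\oo}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}

\begin{document}

\title[Equivariant Hochster's formula in arbitrary characteristic]{The equivariant Hochster's formula\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq\kk[x_1,\dots,x_n]$ be an $\sym_n$-invariant monomial ideal. When $\kk$ is a field of characteristic zero or $>n$, Murai and Raicu expressed the $\sym_n$-module $\Tor_i(I,\kk)$ in terms of hook Specht modules and the homology of certain small simplicial complexes. We determine this module over every commutative ring $\kk$, using the same homology groups together with natural maps between them. Over a field, we deduce a necessary and sufficient condition for the Murai--Raicu decomposition to hold. In particular, it holds for all $I$ exactly when the characteristic is zero or $\geq n$. We describe the multigraded indecomposable summands and the invariant part of $\Tor_i(I,\kk)$ in every characteristic, including two. Finally, we show that every integral system of groups and maps allowed by our formula comes from an ideal.
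\end{abstract}

\maketitle

\section{Introduction}

Let $R=\kk[x_1,\dots,x_n]$, where $\kk$ is a commutative ring, and let $I\subseteq R$ be a monomial ideal. Hochster's formula \cite[\S5.5]{BH} computes the multigraded components of $\Tor_i(I,\kk)$ by simplicial homology. If $I$ is stable under permutations of the variables, as we assume from now on, then $\Tor_i(I,\kk)$ is a representation of $\sym_n$, and one would like a formula which sees this action.

For the ideal generated by all square-free monomials of one degree, a characteristic-free answer is due to Galetto \cite{Ga}. Symmetric shifted ideals were treated in \cite[Theorem~6.2]{BDAG}, and the shape of the Betti table of an arbitrary $I$ was studied in \cite{Mu,Ra}. Murai and Raicu \cite{MR} then found the representation for every $I$, provided that $\kk$ is a field of characteristic zero or $>n$. Over other fields their theorem gives only the associated graded module of a filtration. In this paper we remove all restrictions on $\kk$.

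We need some notation, most of which comes from \cite{MR}. Fix a partition
\[
\mu=(d_1^{p_1},\dots,d_s^{p_s},0^{p_{s+1}})\in\ZZ^n,\qquad d_1>\dots>d_s>0,\quad p_1,\dots,p_s>0,
\]
where exponents indicate repeated entries. Its stabilizer is $\sym_\mu=\sym_{p_1}\times\dots\times\sym_{p_{s+1}}$. The components of $\Tor_i(I,\kk)$ whose multidegrees are rearrangements of $\mu$ add up to
\[
\Tor_i(I,\kk)_{\langle\mu\rangle}=\Ind_{\sym_\mu}^{\sym_n}\Tor_i(I,\kk)_\mu .
\]
Knowing this $\sym_n$-module together with its multigrading is the same as knowing the $\sym_\mu$-module $\Tor_i(I,\kk)_\mu$. The factor $\sym_{p_{s+1}}$ acts trivially on all the $\sym_\mu$-modules below.

Put $\up=(p_1,\dots,p_s)$ and $\BB=\{\bmc\in\ZZ^s\mid 0\leq c_k<p_k\text{ for all }k\}$. We write $\ee_k$ for the unit vectors of $\ZZ^s$, $\ee_F=\sum_{k\in F}\ee_k$ for $F\subseteq[s]$, $\one=\ee_{[s]}$, and $|\bmc|=\sum c_k$. For $\bm0\leq\bmb\leq\up$, the partition $\mu\setminus\bmb$ is obtained by lowering by one the last $b_k$ entries equal to $d_k$, for each $k$. Let
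\begin{equation}\label{eq:D}
\DD=\{\bm0\leq\bmb\leq\up\mid x^{\mu\setminus\bmb}\in I\},\qquad
\Delta^{\mu,\bmc}(I)=\{F\subseteq[s]\mid \bmc+\ee_F\in\DD\}\quad(\bmc\in\BB).
\end{equation}
Each $\Delta^{\mu,\bmc}(I)$ is a simplicial complex with at most $s$ vertices, however large $n$ is. Let $S_\bmc=S^{(p_1-c_1,1^{c_1})}\bt\dots\bt S^{(p_s-c_s,1^{c_s})}$ be the external tensor product of hook Specht modules. Over a field of characteristic zero or $>n$, \cite[Theorem~1.3]{MR} gives an isomorphism of $\sym_n$-modules
\begin{equation}\label{eq:MR}
\Tor_i(I,\kk)_{\langle\mu\rangle}\cong\bigoplus_{\bmc\in\BB}\widetilde H_{i-|\bmc|-1}(\Delta^{\mu,\bmc}(I);\kk)\oo\Ind_{\sym_\mu}^{\sym_n}S_\bmc .
\end{equation}

Our formula has two further ingredients. The first is a system of maps between the homology groups in \eqref{eq:MR}. A \defi{$\up$-complex} is a family $T=(T_\bmc)_{\bmc\in\ZZ^s}$ of $\kk$-modules, zero for $\bmc\notin\BB$, with commuting maps $\theta_k:T_\bmc\to T_{\bmc+\ee_k}$ satisfying $\theta_k^2=0$. Write $[\bmc,F]$ for the chain given by a face $F$ of $\Delta^{\mu,\bmc}(I)$, put $\epsilon_k(\bmb)=(-1)^{b_1+\dots+b_{k-1}}$, and define
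\begin{equation}\label{eq:d-theta}
\begin{aligned}
d[\bmc,F]&=\sum_{k\in F}\epsilon_k(\bmc+\ee_F)\,[\bmc,F\setminus\{k\}],\\
\theta_k[\bmc,F]&=\begin{cases}[\bmc+\ee_k,F\setminus\{k\}]&\text{if }k\in F\text{ and }\bmc+\ee_k\in\BB;\\0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
After multiplying $[\bmc,F]$ by $\prod_{k\in F}\epsilon_k(\bmc)$, the map $d$ is the usual simplicial boundary. The maps $\theta_k$ do not change $\bmc+\ee_F$, so they commute with $d$. We obtain a $\up$-complex $\HH_i^\mu(I)$ with
\[
\HH_i^\mu(I)_\bmc=\widetilde H_{i-|\bmc|-1}(\Delta^{\mu,\bmc}(I);\kk).
\]

The second ingredient turns a $\up$-complex into a representation. Let
\[
W_\bmb=\textstyle\bigwedge^{b_1}\kk^{p_1}\bt\dots\bt\bigwedge^{b_s}\kk^{p_s},
\]
where $\sym_{p_k}$ permutes the basis of $\kk^{p_k}$. Let $\pd_k:W_\bmb\to W_{\bmb-\ee_k}$ be the boundary map of the simplex, applied to the $k$-th factor. No signs are inserted, so the $\pd_k$ commute. We define an $\sym_\mu$-module by
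\begin{equation}\label{eq:Phi}
\Phi(T)=\frac{\bigoplus_{\bmc\in\BB}T_\bmc\oo_\kk W_{\bmc+\one}}{\big\langle\theta_kv\oo w-v\oo\pd_kw\ \big|\ k\in[s],\ v\in T_\bmc,\ w\in W_{\bmc+\one+\ee_k}\big\rangle}.
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every commutative ring $\kk$, every $\sym_n$-invariant monomial ideal $I\subseteq R$, and all $i$ and $\mu$, there is an isomorphism of $\sym_\mu$-modules $\Tor_i(I,\kk)_\mu\cong\Phi(\HH_i^\mu(I))$. Hence, as $\sym_n$-modules,
\[
\Tor_i(I,\kk)_{\langle\mu\rangle}\cong\Ind_{\sym_\mu}^{\sym_n}\Phi\big(\HH_i^\mu(I)\big).
\]
\end{theorem}

We will see that $\Phi(T)$ is filtered by the modules $T_\bmc\oo S_\bmc$, and that it does not depend on $\theta_k$ when $p_k$ is invertible in $\kk$. Thus Theorem~\ref{thm:main} contains both \eqref{eq:MR} and its filtered version from \cite{MR}. In general the maps $\theta_k$ glue the hooks together.

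\begin{example}\label{ex:intro}
Let $\mu=(2^a,1^b,0^{n-a-b})$ with $a\geq2$ and $b\geq1$, and let $I$ be generated by the orbits of $x^{\mu\setminus\ee_1}$ and $x^{\mu\setminus\ee_2}$. Then $\DD=\{\bm0,\ee_1,\ee_2\}$. The complex $\Delta^{\mu,\bm0}(I)$ consists of two points, and $\Delta^{\mu,\ee_k}(I)=\{\varnothing\}$ whenever $\ee_k\in\BB$. So $\HH_1^\mu(I)$ is
\[
\kk\xleftarrow{\ \theta_1\ }\kk\xrightarrow{\ \theta_2\ }\kk,
\]
where both maps are bijective and the right-hand term is absent if $b=1$. The module $\Tor_1(I,\kk)_\mu$ is the kernel of the sum of coordinates $\kk^a\oplus\kk^b\to\kk$.

The smallest case is $I=(x_1x_2,x_1x_3,x_2x_3)^2$, $\mu=(2,2,1)$. Here $\Tor_1(I,\kk)_{\langle\mu\rangle}$ is the regular representation of $\sym_3$. In characteristic two the right side of \eqref{eq:MR} is $\kk^3\oplus\kk^3$. This has a two-dimensional space of invariants, so \eqref{eq:MR} fails.
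\end{example}

Our first application decides exactly when \eqref{eq:MR} is valid. Whenever $\kk$ is a field, we denote its characteristic by $\ell\geq0$, and all modules and $\up$-complexes are finite dimensional.

\begin{theorem}\label{thm:split}
Let $\kk$ be a field. The two sides of \eqref{eq:MR} are isomorphic $\sym_n$-modules if and only if $\theta_k$ vanishes on $\HH_i^\mu(I)$ for every $k\in[s]$ with $\ell\mid p_k$. For a given $n$, they are isomorphic for all $I$, $i$ and $\mu$ if and only if $\ell=0$ or $\ell\geq n$.
\end{theorem}

We next find the modules that replace the $S_\bmc$ as building blocks. Call a $\up$-complex over a field \defi{trimmed} if $\theta_k=0$ whenever $\ell\nmid p_k$. Setting these maps to zero turns any $T$ into a trimmed complex $\overline T$, and $\Phi(T)\cong\Phi(\overline T)$. Call an indecomposable complex \defi{primitive} if it has no external tensor factor involving a single direction $k$.

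\begin{theorem}\label{thm:indec}
Let $\kk$ be a field, and let $T,T'$ be trimmed $\up$-complexes.
\begin{itemize}
\item[(i)] If $\ell\neq2$, then $\Phi(T)$ is indecomposable if and only if $T$ is, and $\Phi(T)\cong\Phi(T')$ if and only if $T\cong T'$.
\item[(ii)] If $\ell=2$ and $T,T'$ are primitive, then $\Phi(T)$ is indecomposable, and $\Phi(T)\cong\Phi(T')$ if and only if $T\cong T'$.
\end{itemize}
\end{theorem}

For $\ell\neq 2$, the $\sym_\mu$-module $\Tor_i(I,\kk)_\mu$ and the complex $\overline{\HH_i^\mu(I)}$ therefore determine each other, and their indecomposable summands correspond. For $\ell=2$, a tensor factor in a single direction contributes a hook or a permutation module, whose summands are known. This gives the full decomposition in that case as well (Section~\ref{subsec:blocks}). Our last main result says that nothing more can be said in general about the complexes $\HH_i^\mu(I)$. Note that a $(\up,1^r)$-complex is the same thing as a $\up$-complex.

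\begin{theorem}\label{thm:realize}
Let $T$ be any $\up$-complex of finitely generated abelian groups. There exist integers $r,i$, a partition $\mu$ with multiplicities $(\up,1^r)$, and an invariant monomial ideal $I$ in $|\up|+r$ variables, all independent of $\kk$, such that $\HH_i^\mu(I)\cong T\oo_\ZZ\kk$ for every commutative ring $\kk$.
\end{theorem}

In particular, in every positive characteristic the summands of $\Tor$ form a wild family (Example~\ref{ex:wild}). We also compute $\Tor_i(I,\kk)^{\sym_n}$ over every field (Theorem~\ref{thm:invariants}). In characteristic zero or $>n$ this was done in \cite[Theorem~1.5]{MR}.

Several ideas below come from earlier work. The $\ZZ^s$-grading of the Koszul complex is from \cite{MR}. The construction of $\HH_i^\mu(I)$ is an instance of the Bernstein--Gel'fand--Gel'fand correspondence, in which operators like the $\theta_k$ encode the linear part of a minimal free resolution \cite{EFS}; see \cite{Ka} for the linear part in the setting of Hochster's formula. Theorem~\ref{thm:indec} is in the spirit of the work of Hemmer and Nakano \cite{HN} on Specht filtrations in characteristic $\geq5$, although we do not use their results. Theorem~\ref{thm:realize} is modeled on the realization theorem for multiparameter persistence modules \cite{CZ}, \cite[Theorem~2.11]{HOST}.

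\bigskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} collects the properties of $\Phi$ and of hook Specht modules that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorems~\ref{thm:split}, \ref{thm:indec} and~\ref{thm:realize} are proved in Sections~\ref{sec:split}, \ref{sec:indec} and~\ref{sec:realize}. Section~\ref{sec:inv} deals with invariants.

\section{Preliminaries}\label{sec:prelim}

In this section $m\geq1$, and $W_b=\bigwedge^b\kk^m$ has its standard basis $e_B$, indexed by the $b$-subsets $B\subseteq[m]$. The boundary map $\pd:W_b\to W_{b-1}$ is contraction with the sum of the coordinates. We put $u=e_1+\dots+e_m$, $h=e_1\wedge-$ and $\delta=u\wedge-$, so that
\begin{equation}\label{eq:homotopy}
\pd h+h\pd=1,\qquad \pd\delta+\delta\pd=m .
\end{equation}
For $0\leq c<m$, the hook Specht module $S^{(m-c,1^c)}$ is the non-zero free $\kk$-module
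\[
S_c=W_{c+1}/\pd W_{c+2}\cong\ker(\pd:W_c\to W_{c-1})
\]
(see \cite[Section~3, Step~1]{MR}). For $0\leq c\leq m-2$ there is an exact sequence
\begin{equation}\label{eq:pieri}
0\lra S_{c+1}\lra W_{c+1}\lra S_c\lra0 .
\end{equation}

\subsection{The functor $\Phi$}\label{subsec:Phi}
Suppose first that $s=1$ and $p_1=m$, so that $T$ is an ordinary complex $T_0\to\dots\to T_{m-1}$ with differential $\theta$. Define a complex $L(T)$ by
\[
L_j(T)=\bigoplus_cT_c\oo W_{c+j},\qquad D_j=1\oo\pd-(-1)^j\,\theta\oo1:L_j(T)\lra L_{j-1}(T).
\]
By \eqref{eq:homotopy}, $1\oo h$ is a contracting homotopy. Hence $D_1$ induces an isomorphism
\begin{equation}\label{eq:coker-ker}
\Phi(T)=\operatorname{coker}D_2\cong\ker D_0 .
\end{equation}

For general $s$, it is clear from \eqref{eq:Phi} that $\Phi$ is the composite, in any order, of functors $\Phi_1,\dots,\Phi_s$. Here $\Phi_k$ is the construction just described, applied to $\theta_k$, with the other operators and group actions carried along. It is also clear that $\Phi$ commutes with external tensor products, which we form without signs.

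\begin{lemma}\label{lem:Phi}
Let $\kk$ be a commutative ring.
\begin{itemize}
\item[(i)] The functors $\Phi_k$ and $\Phi$ are exact and faithful.
\item[(ii)] If $T^{\geq j}=\bigoplus_{|\bmc|\geq j}T_\bmc$, then $\Phi(T^{\geq j})/\Phi(T^{\geq j+1})\cong\bigoplus_{|\bmc|=j}T_\bmc\oo S_\bmc$.
\item[(iii)] If $p_k$ is invertible in $\kk$, then replacing $\theta_k$ by zero does not change the isomorphism type of $\Phi(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The two descriptions in \eqref{eq:coker-ker} show that $\Phi_k$ is both right exact and left exact. If all $\theta_k$ vanish, then $\Phi(T)=\bigoplus T_\bmc\oo S_\bmc$ by definition, and (ii) follows. This filtration shows that $\Phi$, and likewise $\Phi_k$, kills no non-zero object, which completes (i).

For (iii), put $m=p_k$ and $h'=\delta/m$. Then $1\oo h'$ is an equivariant contracting homotopy of $L(T)$ with square zero. Thus $L_1(T)=\operatorname{im}D_2\oplus(1\oo h')L_0(T)$, and so $\Phi_k(T)\cong\bigoplus_cT_c\oo h'W_c$. This isomorphism is compatible with the other operators, and its target does not involve $\theta_k$.
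\end{proof}

\subsection{Maps between hooks and exterior powers}
Now let $\kk$ be a field. In this subsection $\Hom$ and $\End$ refer to $\sym_m$-equivariant maps. We identify
\begin{equation}\label{eq:hom-hooks}
\Hom(S_c,S_a)=\{y\in\Hom(W_{c+1},W_a)\mid \pd y=0,\ y\pd=0\},
\end{equation}
so that the identity of $S_c$ corresponds to $\pd$. Much of the next two lemmas is classical (see \cite{Pe}, \cite[Theorem~4.1]{Mur}, \cite[\S2]{Wi}). We give proofs because we need the linear forms in Lemma~\ref{lem:forms}(i).

\begin{lemma}\label{lem:odd}
Suppose that $\ell\neq2$. Then $\Hom(W_b,W_a)=0$ for $|a-b|\geq2$, $\Hom(W_{c+1},W_c)=\kk\pd$, and $\End(W_b)$ has basis $1,\delta\pd$ for $0<b<m$. Moreover $\End(S_c)=\kk$, and the modules $S_0,\dots,S_{m-1},W_1,\dots,W_{m-1}$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
A map $x:W_b\to W_a$ is determined by one value $x(e_B)$. If $B\setminus A$ or $A\setminus B$ contains two elements, their transposition fixes one of $e_A,e_B$ and negates the other, so $e_A$ does not occur in $x(e_B)$. This leaves no sets $A$ if $|a-b|\geq2$, one orbit of the stabilizer of $B$ if $a=b-1$, and at most two orbits if $a=b$. Since $\delta\pd$ is not a scalar for $0<b<m$, the first assertions follow.

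By \eqref{eq:hom-hooks} we get $\End(S_c)=\kk$, and $\Hom(S_c,S_a)=0$ for $a<c$. If $a<b<m$, every map $W_b\to W_a$ kills $\pd W_{b+1}\neq0$. Finally, $S_c\not\cong W_b$ for $0<b<m$, as their endomorphism rings differ.
\end{proof}

\begin{lemma}\label{lem:forms}
Suppose that $\ell\mid m$.
\begin{itemize}
\item[(i)] There are linear forms $\beta_c$ on $\Hom(W_{c+1},W_c)$, $0\leq c<m$, with $\beta_c(\pd)=1$ and
\[
\beta_{b-1}(\pd x)=\beta_b(x\pd)\qquad\text{for all }x\in\End(W_b),\ 0<b<m.
\]
\item[(ii)] We have $\End(S_c)=\kk$. If $S_a\cong S_c$ with $a<c$, then $\ell=2$, $a=0$ and $c=m-1$.
\item[(iii)] The sequences \eqref{eq:pieri} do not split.
\end{itemize}
\end{lemma}

\begin{proof}
Part (iii) follows from (i), because a projection $x$ of $W_{c+1}$ onto $\pd W_{c+2}$ would satisfy $\pd x=0$ and $x\pd=\pd$. If $\ell\neq2$, then (i) and (ii) follow from Lemma~\ref{lem:odd}, since $\pd\delta\pd=m\pd=0$.

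Let $\ell=2$, so that $m$ is even and $\sym_m$ permutes the $e_B$. Define $N^j_{a,b}:W_b\to W_a$ by
\[
N^j_{a,b}(e_B)=\sum_{|A|=a}\binom{|A\cap B|}{j}e_A .
\]
This map is zero unless $0\leq j\leq\min(a,b)$. If $a+b\leq m$, the orbits of pairs $(A,B)$ are indexed by $|A\cap B|\in\{0,\dots,\min(a,b)\}$. So in this case the $N^j_{a,b}$ with $0\leq j\leq\min(a,b)$ form a basis of $\Hom(W_b,W_a)$. We have
\begin{equation}\label{eq:N}
\begin{aligned}
N^j_{a,b}\,\pd&=(b+1-j)N^j_{a,b+1},\\
\pd\,N^j_{a,b}&=(m-a+1-j)N^j_{a-1,b}+(b+1-j)N^{j-1}_{a-1,b}.
\end{aligned}
\end{equation}
Indeed, the $(A,B)$ entry of the first composite counts a $j$-subset of $A\cap B$ together with an element of $B$ outside it. With $q=|A\cap B|$, the $(A,B)$ entry of the second is $(m-a+1)\binom qj+(b-q)\binom q{j-1}$, and one uses $(q-j+1)\binom q{j-1}=j\binom qj$.

For $c<m/2$, let $\beta_c$ be the coefficient of $N^c_{c,c+1}=\pd$. For $0<b<m/2$, \eqref{eq:N} shows that $\beta_{b-1}(\pd x)$ and $\beta_b(x\pd)$ are both equal to the coefficient of $N^b_{b,b}$ in $x$. For the remaining cases, transpose matrices and replace each index set by its complement. This gives an involution $x\mapsto x^\dagger$ from $\Hom(W_b,W_a)$ to $\Hom(W_{m-a},W_{m-b})$ which reverses composition and satisfies $\pd^\dagger=\pd$. It fixes $\End(W_{m/2})$ pointwise, since complementation preserves $|A\cap B|$ when $|A|=|B|=m/2$. For $c\geq m/2$ put $\beta_c(y)=\beta_{m-1-c}(y^\dagger)$. The identity in (i) for $b>m/2$ then follows from the one for $m-b$. For $b=m/2$ we have $\beta_b(x\pd)=\beta_{b-1}(\pd x^\dagger)=\beta_{b-1}(\pd x)$. This proves (i).

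To compute $\End(S_c)$ we may assume, using $\dagger$, that $c<m/2$. Suppose that $y=\sum_j\alpha_jN^j_{c,c+1}$ satisfies $y\pd=0$ and $\pd y=0$. By \eqref{eq:N}, the first equation gives $\alpha_j=0$ for $j\not\equiv c\pmod 2$. The second then reads $\sum_j\alpha_jN^j_{c-1,c+1}=0$, so $y=\alpha_c\pd$.

Finally, $\dim S_c=\binom{m-1}{c}$, so $S_a\cong S_c$ with $a<c$ forces $a+c=m-1$. The invariants of $W_c$ are spanned by $u_c=\sum_{|B|=c}e_B$, and
\begin{equation}\label{eq:uc}
\pd u_c=(m-c+1)u_{c-1}\qquad(c\geq1).
\end{equation}
Thus for $c\geq1$ the module $S_c$ has non-zero invariants exactly when $c$ is odd. Since $a$ and $c$ have opposite parity, we must have $a=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section $\kk$ is any commutative ring. We will show that the Koszul complex of $I$ in multidegree $\mu$, including its differential, is obtained by applying $\Phi$ to a chain complex of $\up$-complexes.

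\medskip
\noindent{\bf Step 1.}
The module $\Tor_i(I,\kk)_\mu$ is the $i$-th homology of the Koszul complex $K_\bullet(I)_\mu$. This complex has a basis of elements $(x^\mu/x_G)\,e_G$, where $G\subseteq[n]$ is such that $x_G=\prod_{j\in G}x_j$ divides $x^\mu$ and $x^\mu/x_G\in I$. If $G$ contains $b_k$ indices $j$ with $\mu_j=d_k$, then $x^\mu/x_G$ lies in the orbit of $x^{\mu\setminus\bmb}$. So, as in \cite[Section~3]{MR},
\begin{equation}\label{eq:Koszul}
K_i(I)_\mu=\bigoplus_{\bmb\in\DD,\ |\bmb|=i}W_\bmb,\qquad\text{with differential }\sum_k\epsilon_k(\bmb)\pd_k\text{ on }W_\bmb .
\end{equation}

\medskip
\noindent{\bf Step 2.}
For $\bm0\leq\bmb\leq\up$, let $Q^\bmb$ be the $\up$-complex with basis
\[
\{[\bmc,F]\mid\bmc\in\BB,\ F\subseteq[s],\ \bmc+\ee_F=\bmb\},
\]
where $[\bmc,F]$ has degree $\bmc$ and $\theta_k$ is given by \eqref{eq:d-theta}. Write $\pd_{F^c}=\prod_{k\notin F}\pd_k$. We claim that
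\[
\varphi:\Phi(Q^\bmb)\lra W_\bmb,\qquad [\bmc,F]\oo w\longmapsto\pd_{F^c}w\quad(w\in W_{\bmc+\one})
\]
is a well-defined isomorphism of $\sym_\mu$-modules.

Everything is an external tensor product over $k$, so we may assume that $s=1$ and $p_1=m$. If $0<b<m$, then $Q^b$ is the complex $\kk\xrightarrow{1}\kk$ in degrees $b-1,b$. So $\Phi(Q^b)$ is the quotient of $W_b\oplus W_{b+1}$ in which each $w\in W_{b+1}$ is identified with $\pd w$ and $\pd W_{b+2}$ is set to zero. The second relation follows from the first, so $\varphi$ is an isomorphism. If $b=m$, then $\varphi$ is the identity of $W_m$. If $b=0$, it is the isomorphism $W_1/\pd W_2\to W_0$ induced by $\pd$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\XX_i=\bigoplus_{\bmb\in\DD,\ |\bmb|=i}Q^\bmb .
\]
The degree $\bmc$ part of $\XX_i$ is the module of reduced $(i-|\bmc|-1)$-chains of $\Delta^{\mu,\bmc}(I)$. Thus the map $d$ of \eqref{eq:d-theta} makes $\XX_\bullet$ a chain complex of $\up$-complexes, with $H_i(\XX_\bullet)=\HH_i^\mu(I)$. By Steps 1 and 2, $\varphi$ gives isomorphisms $\Phi(\XX_i)\cong K_i(I)_\mu$. For $\bmb=\bmc+\ee_F$ we have
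\[
\varphi(d[\bmc,F]\oo w)=\sum_{k\in F}\epsilon_k(\bmb)\,\pd_k\pd_{F^c}w=\sum_{k=1}^s\epsilon_k(\bmb)\,\pd_k\,\varphi([\bmc,F]\oo w),
\]
because $\pd_k\pd_{F^c}=0$ for $k\notin F$. By \eqref{eq:Koszul}, $\varphi$ is an isomorphism of complexes. Since $\Phi$ is exact,
\[
\Tor_i(I,\kk)_\mu\cong H_i(\Phi(\XX_\bullet))\cong\Phi(H_i(\XX_\bullet))=\Phi(\HH_i^\mu(I)).\qedhere
\]
\end{proof}

\begin{remark}
The proof uses only that $\DD$ is closed under decreasing coordinates. It therefore computes the equivariant homology of any simplicial complex that is invariant under a Young subgroup, with $\DD$ recording how many vertices each face has in each block.
\end{remark}

\section{The splitting criterion}\label{sec:split}

In this section $\kk$ is a field. We show that a non-zero map $\theta_k$ with $\ell\mid p_k$ is always visible in $\Tor$, even after the multigrading is forgotten.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
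Let $T=\HH_i^\mu(I)$. If $\theta_k=0$ whenever $\ell\mid p_k$, then Lemma~\ref{lem:Phi}(iii) gives $\Phi(T)\cong\bigoplus T_\bmc\oo S_\bmc$, and \eqref{eq:MR} follows from Theorem~\ref{thm:main}.

For the converse, put $V^j=\Ind_{\sym_\mu}^{\sym_n}\Phi(T^{\geq j})$ and $N=\bigoplus_jV^j/V^{j+1}$. The two sides of \eqref{eq:MR} are $V^0$ and $N$. We have
\[
\dim\Hom_{\sym_n}(N,V^j)\leq\dim\Hom_{\sym_n}(N,V^{j+1})+\dim\Hom_{\sym_n}(N,V^j/V^{j+1}).
\]
If $V^0\cong N$, then summing over $j$ shows that all of these are equalities. So every map $N\to V^j/V^{j+1}$ lifts to $V^j$, and hence $V^j\to V^j/V^{j+1}$ splits. The identity functor is a direct summand of induction followed by restriction. Therefore the sequence
\begin{equation}\label{eq:ses}
0\lra T^{\geq j+1}\lra T^{\geq j}\lra T^{\geq j}/T^{\geq j+1}\lra0
\end{equation}
splits over $\sym_\mu$ after applying $\Phi$.

Suppose that $\theta_kv\neq0$ for some $v\in T_\bmc$, and take $j=|\bmc|$. Pull \eqref{eq:ses} back to the line spanned by $v$, and push it out along a linear form on $T_{\bmc+\ee_k}$ which sends $\theta_kv$ to $1$. The middle term becomes the complex $\kk\xrightarrow{1}\kk$ in degrees $\bmc,\bmc+\ee_k$. Since $\Phi$ is exact, the new sequence also splits after applying $\Phi$. But as a sequence of $\sym_{p_k}$-modules, the result is a non-zero direct sum of copies of \eqref{eq:pieri}, with $m=p_k$ and $c=c_k$. By Lemma~\ref{lem:forms}(iii), $\ell\nmid p_k$. This proves the criterion.

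If $\ell=0$ or $\ell\geq n$, then $\ell\mid p_k$ is possible only when $s=1$ and $p_1=n=\ell$. In that case $\Delta^{\mu,c}(I)$ is a point or has no faces, unless $c$ is the largest element of $\DD$. So $T$ lives in at most one degree, and $\theta_1=0$. If $0<\ell<n$, then Example~\ref{ex:intro} with $a=\ell$ and $b=1$ has $\theta_1\neq0$.
\end{proof}

\section{Indecomposable summands}\label{sec:indec}

In this section $\kk$ is a field, and our aim is to decompose $\Phi(T)$. We treat one direction at a time, absorbing the other directions into a coefficient algebra.

\subsection{One direction, with coefficients}
Let $\Lambda$ be a finite dimensional $\kk$-algebra. Recall that a map $f:M\to M'$ of $\Lambda$-modules lies in the \defi{radical} $\rad(M,M')$ if no composite $X\to M\xrightarrow{f}M'\to X$, with $X$ indecomposable, is invertible. Define a linear functor to vector spaces by
\[
\mm(M)=\bigoplus_X\Hom_\Lambda(X,M)/\rad(X,M),
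\]
where $X$ runs over the isomorphism classes of indecomposables. By the Krull--Schmidt theorem, $\mm(f)=0$ if and only if $f$ lies in the radical, and $\mm(f)$ is invertible if and only if $f$ is.

If $T=(T_0\to\dots\to T_{m-1})$ is a complex of $\Lambda$-modules, then $\Phi(T)$ is a $\Lambda\oo\kk\sym_m$-module. The complex $L(T)$ is split exact over $\Lambda$, and $\mm L(T)=L(\mm T)$. Hence
\begin{equation}\label{eq:m-Phi}
\mm\Phi(T)=\Phi(\mm T)\quad\text{as $\sym_m$-modules.}
\end{equation}
We call $T$ \defi{elementary} if it lives in one degree, or in two consecutive degrees with $\theta$ bijective.

\begin{proposition}\label{prop:one}
Suppose that $\ell\mid m$, and let $T,T'$ be indecomposable complexes of $\Lambda$-modules which are not elementary.
\begin{itemize}
\item[(i)] The module $\Phi(T)$ is indecomposable.
\item[(ii)] If $\Phi(T)\cong\Phi(T')$, then $T\cong T'$.
\item[(iii)] The module $\Phi(T)$ is not the external tensor product of a $\Lambda$-module and an $\sym_m$-module.
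\end{itemize}
\end{proposition}

\begin{proof}
We first attach a chain map $\chi(g):T\to T'$ to each homomorphism $g:\Phi(T)\to\Phi(T')$. By \eqref{eq:coker-ker}, $g$ is a map $L_1(T)\to L_0(T')$ with $D_0g=0$ and $gD_2=0$. In terms of its components
\[
g_{a,c}\in\Hom_\Lambda(T_c,T'_a)\oo\Hom_{\sym_m}(W_{c+1},W_a),
\]
these equations read
\begin{equation}\label{eq:components}
\pd\,g_{a+1,c}=\theta\,g_{a,c},\qquad g_{a,c}\,\pd=g_{a,c+1}\,\theta .
\end{equation}
Put $\chi(g)_c=(1\oo\beta_c)(g_{c,c})$. By \eqref{eq:components} and Lemma~\ref{lem:forms}(i),
\[
\theta\,\chi(g)_c=(1\oo\beta_c)(\pd\,g_{c+1,c})=(1\oo\beta_{c+1})(g_{c+1,c}\,\pd)=\chi(g)_{c+1}\,\theta .
\]
So $\chi(g)$ is a chain map. Clearly $\chi$ is linear. The identity of $\Phi(T)$ corresponds to $D_1$, so $\chi(1)=1$.

Next we compare $\mm(g)$ with $\mm(\chi(g))$. If a composite $X\to T_c\xrightarrow{\theta}T_{c+1}\to X$ were the identity, with $X\neq0$, then $X\xrightarrow{1}X$ would be a direct summand of $T$. This is excluded, so $\mm(\theta)=0$, and the same holds for $T'$. By \eqref{eq:m-Phi}, $\mm(g)$ is an equivariant map
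\[
\bigoplus_c\mm(T_c)\oo S_c\lra\bigoplus_a\mm(T'_a)\oo S_a .
\]
Under \eqref{eq:hom-hooks} its blocks are $\bar g_{a,c}=(\mm\oo1)(g_{a,c})$. Lemma~\ref{lem:forms}(ii) shows that $\bar g_{c,c}=\mm(\chi(g)_c)\oo1$. It also shows that the off-diagonal blocks lie in the radical of the category of $\sym_m$-modules, except possibly when $\ell=2$ and $\{a,c\}=\{0,m-1\}$.

We claim that $\bar g_{0,m-1}=0$ when $\ell=2$. Write $g_{0,m-1}=f\oo\nu$, where $\nu:W_m\to W_0$ is an isomorphism. Every equivariant map $W_m\to W_1$ has image in $\kk u$, and $\pd u=m=0$. So \eqref{eq:components} gives $\theta f=0$. If a composite $X\to T_{m-1}\xrightarrow{f}T'_0\to X$ were the identity, with $X\neq 0$, then $X$ placed in degree zero would be a direct summand of $T'$. This is excluded, so $\mm(f)=0$, as claimed.

Modulo the radical, $\mm(g)$ is therefore block triangular, with diagonal blocks $\mm(\chi(g)_c)\oo1$. Two things follow. The assignment $g\mapsto\mm(\chi(g))$ respects composition, and an endomorphism $g$ is invertible whenever $\chi(g)$ is. By the first, $\chi$ takes isomorphisms to isomorphisms, which proves (ii). If $g$ is an endomorphism, then $\chi(g)$ or $1-\chi(g)=\chi(1-g)$ is invertible, since $\End(T)$ is local. By the second, $g$ or $1-g$ is invertible, which proves (i).

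For (iii), suppose that $\Phi(T)\cong X\bt Z$. Then $Z$ is indecomposable by (i). Choose $c$ such that $\theta:T_c\to T_{c+1}$ is non-zero. Applying $\mm$ shows that $S_c$ is a summand of a sum of copies of $Z$, so $Z\cong S_c$. As a complex of vector spaces, $T$ has $Q^{c+1}$ as a summand. So $W_{c+1}=\Phi(Q^{c+1})$ is a summand of the $\sym_m$-module $\Phi(T)$, and is therefore a sum of copies of $S_c$. Since $\End(S_c)=\kk$, the surjection $W_{c+1}\to S_c$ splits. This contradicts Lemma~\ref{lem:forms}(iii).
\end{proof}

\subsection{The building blocks}\label{subsec:blocks}
A module $Z$ is \defi{absolutely indecomposable} if $\End(Z)$ is local with residue field $\kk$. We regard $\kk$ as the primitive complex in the empty set of directions.

\begin{theorem}\label{thm:blocks}
Let $J\subseteq[s]$, let $U$ be a primitive trimmed complex in the directions outside $J$, and for $k\in J$ let $Z_k$ be an absolutely indecomposable $\sym_{p_k}$-module. Then the $\sym_\mu$-module
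\begin{equation}\label{eq:block}
\Phi(U)\bt\big(\bt_{k\in J}Z_k\big)
\end{equation}
is indecomposable. It determines $J$, and it determines $U$ and the $Z_k$ up to isomorphism.
\end{theorem}

\begin{proof}
Complexes in degrees $0,\dots,p_k-1$ are the modules over a finite dimensional algebra $\Lambda_k$. So $V=U\bt(\bt_{k\in J}Z_k)$ is a module over $\bigotimes_{k\notin J}\Lambda_k\oo\bigotimes_{k\in J}\kk\sym_{p_k}$. It is indecomposable, because $\End(U)\oo\bigotimes\End(Z_k)$ is local. Since $U$ is primitive, $V$ is not elementary in any direction $k\notin J$. In particular $\theta_k\neq0$, and hence $\ell\mid p_k$, for these $k$.

We obtain \eqref{eq:block} from $V$ by applying the functors $\Phi_k$, $k\notin J$, in any order. They are exact and faithful, so at each stage the module remains non-elementary in the directions not yet used. Proposition~\ref{prop:one}(i) then shows that it remains indecomposable.

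Applying a given $\Phi_k$ last, we see from Proposition~\ref{prop:one}(iii) that $J$ is the set of those $k$ for which \eqref{eq:block} has an $\sym_{p_k}$-module as an external tensor factor. Once $J$ is known, repeated use of Proposition~\ref{prop:one}(ii) recovers $V$. Restricting $V$ to the factors of the algebra recovers $U$ and the $Z_k$, by the Krull--Schmidt theorem.
\end{proof}

By splitting off tensor factors one at a time, we can write any indecomposable trimmed complex as
\begin{equation}\label{eq:factor}
T\cong U\bt\big(\bt_{k\in J}U_k\big),
\end{equation}
where $U$ is primitive and trimmed, and $U_k$ is an indecomposable trimmed complex in the direction $k$. There are two possibilities for $U_k$. Either it is $\kk$ in some degree $c$, and $\Phi(U_k)=S_c$. Or $\ell\mid p_k$ and $U_k=Q^b$ with $0<b<p_k$, and $\Phi(U_k)=W_b$.

\begin{proof}[Proof of Theorem~\ref{thm:indec}]
Part (ii) is the case $J=\varnothing$ of Theorem~\ref{thm:blocks}. Let $\ell\neq2$. By Lemma~\ref{lem:odd}, $\Phi(U_k)$ determines $U_k$. It is also absolutely indecomposable, because $(\delta\pd)^2=0$ when $\ell\mid p_k$. Apply Theorem~\ref{thm:blocks} to \eqref{eq:factor}, with $Z_k=\Phi(U_k)$. We find that for indecomposable $T$, the module $\Phi(T)$ is indecomposable and determines $T$. Part (i) now follows from the Krull--Schmidt theorem.
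\end{proof}

Theorem~\ref{thm:blocks} also gives the complete decomposition when $\ell=2$. If $p_k$ is even, then $S_c$ is absolutely indecomposable by Lemma~\ref{lem:forms}(ii). The module $W_b$ is the permutation module on $b$-subsets, and if $p_k$ is odd, then $S_c$ is a summand of $W_c$ by \eqref{eq:homotopy}. In these last two cases $\Phi(U_k)$ is a direct sum of Young modules, which are absolutely indecomposable \cite[\S4.6]{Ma}. Their multiplicities are computed in \cite{He} and \cite{DG}, respectively. So for $T$ as in \eqref{eq:factor}, the indecomposable summands of $\Phi(T)$ are the modules \eqref{eq:block}, where each $Z_k$ runs over the indecomposable summands of $\Phi(U_k)$.

\begin{example}
Suppose that exactly one of $p_1,\dots,p_s$, say $p_k$, is divisible by $\ell$. (If $n<2\ell$, there is at most one.) Let $\gamma_\bmc=\dim\HH_i^\mu(I)_\bmc$, and let $\rho_\bmc$ be the rank of $\theta_k$ on this space. The complex $\overline{\HH_i^\mu(I)}$ is a direct sum of complexes $\kk$ and $\kk\xrightarrow{1}\kk$. Hence
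\[
\Tor_i(I,\kk)_\mu\cong\bigoplus_{\bmc\in\BB}S_\bmc^{\,\oplus(\gamma_\bmc-\rho_\bmc-\rho_{\bmc-\ee_k})}\ \oplus\ \bigoplus_{\bmc\in\BB}(S'_\bmc)^{\oplus\rho_\bmc},
\]
where $S'_\bmc$ is obtained from $S_\bmc$ by replacing its $k$-th factor with $\bigwedge^{c_k+1}\kk^{p_k}$.
\end{example}

\section{Realizing an arbitrary complex}\label{sec:realize}

We now prove Theorem~\ref{thm:realize}. We view $T$ as a $\ZZ^s$-graded module over the ring $E=\ZZ[\theta_1,\dots,\theta_s]/(\theta_1^2,\dots,\theta_s^2)$, and realize a free presentation of it by a map of spaces.

\subsection{Labeled complexes}
A \defi{labeled complex} is a finite based CW complex $Y$ in which every cell other than the base point has a label in $\ZZ_{\geq0}^s$, subject to the following condition. For each $\bmb\in\ZZ^s_{\geq0}$, the union $Y_\bmb$ of the base point and the cells with label $\geq\bmb$ is a subcomplex. A map of labeled complexes is a based cellular map that respects these subcomplexes.

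For $\bmc\in\ZZ^s_{\geq0}$ put
\[
\XX(Y)_\bmc=\bigoplus_{F\subseteq[s]}[\bmc,F]\oo\widetilde C_\bullet(Y_{\bmc+\ee_F};\ZZ).
\]
For a $j$-chain $z$, the element $[\bmc,F]\oo z$ has homological degree $|\bmc|+|F|+j+1$, and its differential is $d[\bmc,F]\oo z+(-1)^{|\bmc|+|F|}[\bmc,F]\oo dz$. We let $\theta_k$ act on the first factor as in \eqref{eq:d-theta}, with $\BB$ replaced by $\ZZ^s_{\geq0}$. Then $\XX(Y)$ is a complex of graded $E$-modules, and we denote its homology by $\HH_j(Y)$.

Filtering by $|F|$ shows that $\HH_j(Y)$ depends only on the quasi-isomorphism type of the diagram of complexes $\widetilde C_\bullet(Y_\bmb)$. In particular, we may use cellular or singular chains. There is a natural isomorphism
\begin{equation}\label{eq:relative}
\HH_j(Y)_\bmc\cong H_{j-|\bmc|-1}\Big(Y_\bmc,\ \bigcup_kY_{\bmc+\ee_k}\Big),
\end{equation}
induced by projecting to the summand $F=\varnothing$. To see this, filter by the dimension of the cells. A cell with label $\bma\geq\bmc$ contributes the reduced chain complex of the simplex on $\{k\mid a_k>c_k\}$, which is acyclic unless $\bma=\bmc$.

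\begin{lemma}\label{lem:space}
For $i\gg0$ there is a labeled complex $Y$ with $\HH_i(Y)\cong T$ and $\HH_j(Y)=0$ for $j<i$.
\end{lemma}

\begin{proof}
Choose a finite graded free presentation $P_1\xrightarrow{\psi}P_0\to T\to0$ over $E$, with generators in degrees $\geq\bm0$. Take $i\geq|\bmc|+s+2$ for the degrees $\bmc$ of all these generators.

We first realize free modules. Give $[0,1]$ the base point $0$, and form the smash product
\[
Y^\bmc=[0,1]^{\wedge s}\wedge\mathbb S^{\,i-|\bmc|-s-1},
\]
where the sphere is a smash power of $\mathbb S^1=[0,1]/\{0,1\}$. Apart from the base point, $Y^\bmc$ has one cell for each $F\subseteq[s]$, where $F$ records which of the first $s$ coordinates equal $1$. We give this cell the label $\bmc+\ee_F$. Then $Y^\bmc_\bmb$ is contractible unless $\bmb=\bmc+\one$, in which case it is the sphere. The diagram of chain complexes thus has homology in a single degree, so it is quasi-isomorphic to its homology. Hence $\HH_j(Y^\bmc)=0$ for $j\neq i$, and $\HH_i(Y^\bmc)$ has basis $\{[\bmc',F]\mid\bmc'+\ee_F=\bmc+\one\}$. This is the free $E$-module on the generator $[\bmc,[s]]$ of degree $\bmc$.

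Next we realize $\theta_k$. Define $Y^{\bmc+\ee_k}\to Y^\bmc$ by replacing the $k$-th coordinate $y_k$ with $1$, and using the image of $y_k$ in $\mathbb S^1$ as a new first coordinate of the sphere. A cell with $k\in F$ goes to the base point. Every other cell goes homeomorphically onto the cell with the same label. By \eqref{eq:relative}, the induced map on $\HH_i$ is bijective in degree $\bmc+\ee_k$. So it sends the generator to $\pm\theta_k$ times the generator. Composites of these maps realize all square-free monomials in the $\theta_k$, up to sign.

All these spaces and maps are suspensions with respect to the last coordinate of the sphere. So we can form integer linear combinations of such maps, also between wedge sums, and by \eqref{eq:relative} they induce the corresponding combinations on $\HH_i$. Each entry of $\psi$ is an integer multiple of a square-free monomial. Hence $\psi$ is induced by a map of labeled complexes between two wedges of spaces $Y^\bmc$. Let $Y$ be its reduced mapping cone, where the cone on a cell has the label of that cell. The long exact sequence of the cone gives $\HH_i(Y)=\operatorname{coker}\psi$, and $\HH_j(Y)=0$ for $j<i$.
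\end{proof}

\subsection{From spaces to ideals}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $Y$ and $i$ be as in Lemma~\ref{lem:space}. There is a labeled simplicial complex $\Sigma$ with a continuous map $Y\to\Sigma$ that restricts to homotopy equivalences $Y_\bmb\to\Sigma_\bmb$ for all $\bmb$. One builds it a cell at a time, as in the proof of \cite[Theorem~2C.5]{Ha}. A cell with label $\bmc$ is attached inside $Y_\bmc$. We transport its attaching map to the part of $\Sigma_\bmc$ already built, choose a simplicial approximation there, glue on the simplicial mapping cone, and give the new simplices the label $\bmc$. The homotopy involved stays inside $\Sigma_\bmc$, so the map extends with the required property. It follows that $\HH_j(\Sigma)\cong\HH_j(Y)$ for all $j$.

Let $[r]$ be the vertex set of $\Sigma$, and let $\mu$ be any partition with positive entries and multiplicities $(\up,1^r)$. The set
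\[
\DD=\{(\bmb,\ee_G)\in\ZZ^s\times\ZZ^r\mid\bm0\leq\bmb\leq\up,\ G\in\Sigma_\bmb\},
\]
where the empty face is allowed, is closed under decreasing coordinates. Let $I$ be generated by the orbits of the monomials $x^{\mu\setminus\bma}$, $\bma\in\DD$. Some permutation of $x^{\mu\setminus\bma}$ divides $x^{\mu\setminus\bma'}$ if and only if $\mu\setminus\bma\leq\mu\setminus\bma'$, that is, if and only if $\bma\geq\bma'$. So $\DD$ is the set attached to $I$ and $\mu$ in \eqref{eq:D}.

Comparing the definitions, we see that the complex $\XX_\bullet$ of Section~\ref{sec:main} is the part of $\XX(\Sigma)\oo_\ZZ\kk$ in degrees $\bmc\in\BB$, where we use augmented simplicial chains. Now $\XX(\Sigma)$ is a bounded complex of free abelian groups with no homology below degree $i$. Therefore $H_i(\XX(\Sigma)\oo\kk)\cong T\oo\kk$, compatibly with the $\theta_k$. Since $T$ is supported in $\BB$, we conclude that $\HH_i^\mu(I)\cong T\oo\kk$.
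\end{proof}

\begin{example}\label{ex:wild}
Let $\kk=\mathbb F_\ell$ and $\up=(\ell,\ell,\ell,\ell,\ell)$. The $\up$-complexes supported on $\{\bm0,\ee_1,\dots,\ee_5\}$ are the representations of the star quiver with five arms, which is wild. An indecomposable one that is non-zero at every vertex is primitive. By Theorems~\ref{thm:main}, \ref{thm:indec} and~\ref{thm:realize}, these representations give pairwise non-isomorphic indecomposable modules over $(\sym_\ell)^5$, and each of them is $\Tor_i(I,\kk)_\mu$ for some $I$, $i$ and $\mu$. In characteristic zero, by contrast, the only summands that occur for this group are the finitely many $S_\bmc$.
\end{example}

\section{The $\sym_n$-invariant part in arbitrary characteristic}\label{sec:inv}

We finish by computing invariants over an arbitrary field $\kk$. Define subsets $C'(m)\subseteq C(m)\subseteq\{0,\dots,m-1\}$ by the following table.
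\[
\begin{array}{l|l|l}
&C(m)&C'(m)\\\hline
\ell\neq2,\ \ell\nmid m&\{0\}&\varnothing\\
\ell\neq2,\ \ell\mid m&\{0,1\}&\{0,1\}\\
\ell=2,\ m\text{ odd}&\{0,2,4,\dots,m-1\}&\varnothing\\
\ell=2,\ m\text{ even}&\{0\}\cup\{1,3,\dots,m-1\}&\{0\}
\end{array}
\]

\begin{theorem}\label{thm:invariants}
For every field $\kk$,
\[
\Tor_i(I,\kk)_{\langle\mu\rangle}^{\sym_n}\cong\bigoplus_{\bmc\in C(p_1)\times\dots\times C(p_s)}\big\{v\in\HH_i^\mu(I)_\bmc\ \big|\ \theta_kv=0\text{ whenever }c_k\in C'(p_k)\big\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Frobenius reciprocity, the left side is $\Phi(\HH_i^\mu(I))^{\sym_\mu}$. The functors $\Phi_k$ are exact, so we can take invariants one direction at a time. It is thus enough to find, for $s=1$ and $p_1=m$, an isomorphism
\[
\Phi(T)^{\sym_m}\cong\bigoplus_{c\in C(m)\setminus C'(m)}T_c\ \oplus\bigoplus_{c\in C'(m)}\ker(\theta:T_c\to T_{c+1})
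\]
that is natural in $T$. We use $\Phi(T)=\ker D_0$.

Let $\ell\neq2$. By Lemma~\ref{lem:odd}, the invariants of $L_0(T)$ are the elements $v_0\oo1+v_1\oo u$. Such an element lies in $\ker D_0$ if and only if $\theta v_0=mv_1$ and $\theta v_1=0$. If $\ell\nmid m$, then $v_0$ is arbitrary and determines $v_1$. If $\ell\mid m$, the conditions are $\theta v_0=0$ and $\theta v_1=0$.

Let $\ell=2$. The invariants of $L_0(T)$ are the elements $\sum_cv_c\oo u_c$. The identity \eqref{eq:uc} holds for every $m$, so the conditions are
\[
\theta v_{c-1}=(m-c+1)v_c\qquad(1\leq c<m).
\]
Those with $c\equiv m\pmod2$ say that $v_c=\theta v_{c-1}$. Since $\theta^2=0$, they imply all the others, except for the condition $\theta v_0=0$ when $m$ is even. This gives the last two rows of the table.
\end{proof}

If $\ell\neq2$ and $\ell$ divides none of $p_1,\dots,p_s$, then only $\bmc=\bm0$ contributes. We recover the group $\widetilde H_{i-1}(\Delta^{\mu,\bm0}(I);\kk)$, which \cite[Theorem~4.1]{MR} identifies with a $\Tor$ group of the unsymmetrization of $I$.

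\end{document}
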